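# An elementary computation of the center of a Leavitt path algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark, Martín Barquero, Martín González and Siles Molina used Steinberg algebras to determine the center of the Leavitt path algebra of an arbitrary graph over a commutative unital ring. We prove their theorem, together with their basis of the center, directly from the defining relations. The proof consists of three short lemmas and one induction.

## 1. The theorem

Let $E=(E^0,E^1,r,s)$ be an arbitrary directed graph and $R\neq0$ a commutative unital ring. A vertex is a *sink*, *regular*, or an *infinite emitter* according as it emits no edges, a finite nonzero number, or infinitely many. Paths are finite unless stated otherwise, and vertices are paths of length $0$.

The Leavitt path algebra $L=L_R(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to $s(e)e=e=er(e)$, $r(e)e^*=e^*=e^*s(e)$ and

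$$
\text{(CK1)}\quad e^*f=\delta_{e,f}\,r(e),\qquad\qquad \text{(CK2)}\quad v=\sum_{s(e)=v}ee^*\quad(v\text{ regular}).
$$

It has an $R$-linear involution $*$ and a $\mathbb Z$-grading with $\deg e=1$ and $\deg e^*=-1$. Since the generators are homogeneous, the center is graded: $Z=\bigoplus_n Z_n$.

A set $H\subseteq E^0$ is *hereditary* if $s(e)\in H$ implies $r(e)\in H$. It is *saturated* if it contains every regular vertex all of whose edges end in $H$. An edge $e$ *enters* $H$ if $s(e)\notin H$ and $r(e)\in H$. For hereditary $H$ we use the following notation.

- $F_v$ is the set of edges from $v$ that end outside $H$.
- $B_H$ is the set of infinite emitters $v\notin H$ with $F_v$ finite and nonempty.
- $F_E(H)$ is the set of paths of positive length whose last edge enters $H$.
- $F'_E(H)$ is the set of paths in $F_E(H)$ whose last edge does not start in $B_H$.

Call $H$ an *F-set* if it is hereditary, saturated, and satisfies Condition (F) of [5]:

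$$
H\cup F'_E(H)\cup\{\text{paths ending in }B_H\}\quad\text{is finite.}
$$

An F-set is *minimal* if it is minimal among the nonempty F-sets. For an F-set $H$ put

$$
z_H=\sum_{v\in H}v+\sum_{\alpha\in F'_E(H)}\alpha\alpha^*+\sum_{r(\alpha)\in B_H}\Big(\alpha\alpha^*-\sum_{e\in F_{r(\alpha)}}\alpha ee^*\alpha^*\Big).
$$

A cycle $c$ has vertex set $c^0$ and set of rotations $[c]$. It is *without exits* if each of its vertices emits exactly one edge. Call $c$ *finitary* if it is without exits and $F_E(c^0)$ is finite. For such $c$ and $m\ne0$ put

$$
z_{c,m}=\sum_{d\in[c]}\ \sum_{\substack{\alpha\in F_E(c^0)\cup\{s(d)\}\\ r(\alpha)=s(d)}}\alpha d^m\alpha^*,
$$

where $d^m$ means $(d^*)^{-m}$ when $m<0$.

**Theorem** ([5, Theorems 3.6 and 3.11]).

1. *$Z_0$ is the $R$-span of the elements $z_H$, where $H$ runs over the F-sets. Those with $H$ minimal form a basis.*
2. *For $n\neq0$, $Z_n$ is free with basis the elements $z_{c,m}$, where $[c]$ runs over the rotation classes of finitary cycles and $m|c|=n$.*

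### Previous work

Over a field, the center was found for simple Leavitt path algebras by Aranda Pino and Crow [3]. Brown and an Huef [4] extended this to coefficient rings. Corrales García, Martín Barquero, Martín González, Siles Molina and Solanilla Hernández treated prime algebras [8] and row-finite graphs [9] over a field, using the structure theory of ideals. Alahmadi and Alsulami [2] gave another treatment of the row-finite case, using a normal-form basis and a topological completion.

The only earlier proof in full generality that I know is the one in [5]. It rests on the topology of the graph groupoid, the isomorphism of $L$ with a Steinberg algebra [7], Steinberg's description of the center by class functions [12], and the classification of open invariant sets of units [6]. It then analyses compactness and the supports of class functions, and derives the basis by a further argument.

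### What is new

The theorem is known, and the contribution is the proof. It uses none of the tools just listed, and no uniqueness or reduction theorem. It rests on two observations.

- For central $z$ of degree $n\ge 0$, only finitely many paths end at vertices $v$ where $zv$ is not a combination of paths (Lemma 2). This is the source of the finiteness conditions in both parts of the theorem.
- A form of (CK2) survives at infinite emitters (Lemma 1). This treats saturation and the vertices of $B_H$ in a single step.

One induction then gives the generators and the basis together, in every degree.

Several ingredients are borrowed. Removing ghost edges by multiplying with paths is standard [1, 11]. Sums over paths arriving in a hereditary set occur in [2, 9], and conjugation of a central element by long paths occurs in [2]. For simple algebras, [10, §3] propagates the equation $zv=kv$ through the graph and uses exits to rule out central closed paths.

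## 2. Preliminaries

**Paths in $L$.** By (CK1), $\beta^*\mu$ equals $\nu$ if $\mu=\beta\nu$, equals $\nu^*$ if $\beta=\mu\nu$, and is $0$ otherwise. Hence $L$ is spanned by the elements $\alpha\beta^*$, for paths $\alpha,\beta$ with $r(\alpha)=r(\beta)$. Let $P\subseteq L$ be the span of the paths.

We recall why *the paths are linearly independent* (see also [13]). Take the free $R$-module on the paths that are infinite or end in a sink. Let $v$ fix those starting at $v$, let $e$ prepend $e$, and let $e^*$ delete an initial $e$, each acting as $0$ where the rule does not apply. The defining relations hold. Every vertex starts such a path, so $kv\ne0$ for $0\ne k\in R$. In a relation $\sum k_\gamma\gamma=0$ we may assume, by the grading, that all paths have the same length. Multiplying on the left by $\gamma^*$ gives $k_\gamma r(\gamma)=0$, so $k_\gamma=0$.

**Central elements.** If $z$ is central and $\mu$ is a path, then $z\mu=\mu\, z\,r(\mu)$ and $z\,r(\mu)=\mu^*z\mu$. So, for $k\in R$,

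$$
z\mu=k\mu\iff z\,r(\mu)=k\,r(\mu). \tag{1}
$$

In particular, $\{v: zv=kv\}$ is hereditary. Put

$$
S(z)=\{v\in E^0: zv\neq0\}.
$$

This set is finite, and it is empty only if $z=0$. Its complement is hereditary, so *every vertex with a path to $S(z)$ lies in $S(z)$*.

**F-sets.** Let $\partial H$ be the set of sources of the edges entering $H$. A hereditary set $H$ is an F-set if and only if:

- **(F1)** $H$ is finite, and only finitely many paths end in $\partial H$;
- **(F2)** if $v\notin H$ is regular, or emits infinitely many edges into $H$, then $F_v$ is finite and nonempty.

Indeed, for regular vertices (F2) is saturation. For the other vertices it says that each vertex of $\partial H\setminus B_H$ emits only finitely many edges into $H$. The set $F'_E(H)$ is finite exactly when this holds and only finitely many paths end in $\partial H\setminus B_H$. Since $B_H\subseteq\partial H$, the equivalence follows.

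## 3. Three lemmas

**Lemma 1.** *Let $x\in L$ and $v\in E^0$ with $xv\ne0$. Suppose that $v$ is regular, or that $xe=0$ for infinitely many $e\in s^{-1}(v)$. Then $\{e\in s^{-1}(v):xe\ne0\}$ is finite and nonempty. In particular, this set is nonempty whenever $xv\neq 0$ and $v$ is not a sink.*

*Proof.* We can write
$$
xv=p+\sum_{e\in A}x_ee^*
$$
with $p\in Pv$, $x_e\in L$ and $A\subseteq s^{-1}(v)$ finite. If $v$ is regular, (CK2) lets us take $p=0$. Otherwise choose $f\in s^{-1}(v)\setminus A$ with $xf=0$. Then $pf=0$, so $p=0$ by independence of paths. In both cases (CK1) gives $xe=0$ for $e\in s^{-1}(v)\setminus A$, and $\sum_{e\in A}(xe)e^*=xv\neq0$. ∎

**Lemma 2.** *Let $0\ne z\in Z_n$ with $n\ge0$, and let $W=\{v\in E^0: zv\in P\}$. Then only finitely many paths end outside $W$, and $W\cap S(z)\ne\emptyset$.*

*Proof.* Write $z$ as a finite sum $\sum k_i\alpha_i\beta_i^*$. Let $\mu$ be a path that is not a proper initial segment of any $\beta_i$. Then $z\mu\in P$. By degree, $z\mu$ is a combination of paths of length $n+|\mu|\ge|\mu|$, so
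$$
z\,r(\mu)=\mu^*(z\mu)\in P .
$$
This proves the first claim. It also shows that $W$ contains every sink.

Suppose $W\cap S(z)=\emptyset$. Then there is a longest path $\mu$ ending in $S(z)$, and $r(\mu)$ is not a sink. Lemma 1 gives an edge $e$ from $r(\mu)$ with $ze\ne0$. By (1), the longer path $\mu e$ also ends in $S(z)$, a contradiction. ∎

Call $H$ the *base* of $z_H$, and $c^0$ the *base* of $z_{c,m}$.

**Lemma 3.** *Let $b$ be $z_H$ for an F-set $H$, or $z_{c,m}$ for a finitary cycle $c$. Then:*

(a) *$b$ is central.*

(b) *$bv=0$ unless there is a path from $v$ to the base of $b$.*

(c) *For $v$ in the base, $z_Hv=v$ and $z_{c,m}v=d^m$, where $d\in[c]$ starts at $v$.*

*Proof.* Write $H$ for the base in both cases. Regrouping the definition gives
$$
b=h+t,\qquad t=\sum_{\text{paths }\mu}\mu q\mu^*,
$$
where, for $b=z_H$,
$$
h=\sum_{v\in H}v,\qquad q=\sum_{\substack{e\text{ enters }H\\ s(e)\notin B_H}}ee^*+\sum_{v\in B_H}\Big(v-\sum_{e\in F_v}ee^*\Big),
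$$
and, for $b=z_{c,m}$,
$$
h=\sum_{d\in[c]}d^m,\qquad q=\sum_{e\text{ enters }H}ehe^*.
$$
Only the finitely many paths ending in $\partial H$ contribute to $t$. Their sources lie outside $H$ and have paths to $H$. This gives (b) and (c).

Next we check that, for every edge $f$,
$$
qf=fh-hf. \tag{2}
$$
If $f$ enters $H$, then $qf=fh$ and $hf=0$. If $r(f)\notin H$, all three terms vanish. If $s(f)\in H$, then $qf=0$ and we need $fh=hf$, which is clear for $z_H$. For $z_{c,m}$, let $d,d'\in[c]$ start at $s(f),r(f)$ respectively. Then $d'=f^*df$, and $ff^*=s(f)$ by (CK2). Hence $fh=f(d')^m=d^mf=hf$.

The terms of $t$ with $|\mu|=0$ add up to $q$. Any other term is killed by right multiplication by $f$ unless $\mu=f\nu$, in which case it becomes $f\nu q\nu^*$. Thus $tf=qf+ft$, and (2) gives $bf=fb$. Since $z_H^*=z_H$ and $z_{c,m}^*=z_{c,-m}$, the same holds for $b^*$, so $b$ commutes with $f^*$. Finally, $b$ commutes with the vertices because each of its terms lies in some $vLv$. ∎

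## 4. Proof of the theorem

By Lemma 3(a), $z_H\in Z_0$ and $z_{c,m}\in Z_{m|c|}$. The involution exchanges $Z_n$ with $Z_{-n}$ and $z_{c,m}$ with $z_{c,-m}$, so we may assume $n\geq0$. Let $\mathcal B_n$ be the proposed basis of $Z_n$.

### Spanning

**Claim.** *If $0\ne z\in Z_n$, there are $b\in\mathcal B_n$ with base contained in $S(z)$, a vertex $u$ in that base, and $k\in R$ such that $zu=kbu$.*

Given the claim, Lemma 3(b) yields $S(b)\subseteq S(z)$. Hence $S(z-kb)\subseteq S(z)\setminus\{u\}$, and induction on $|S(z)|$ shows that $\mathcal B_n$ spans $Z_n$. To prove the claim, let $W$ be as in Lemma 2.

*Case $n=0$.* By degree, $zv\in Rv$ for every $v\in W$. So Lemma 2 gives $k\neq0$ such that the hereditary set
$$
H=\{v: zv=kv\}\subseteq S(z)
$$
is nonempty. We show that it is an F-set.

It is finite because $S(z)$ is. Suppose that $v\in W$, say $zv=k'v$, and that $v$ emits an edge $e$ into $H$. By (1), $k'e=ze=ke$, so $k'=k$ and $v\in H$. Thus $\partial H\cap W=\emptyset$, and Lemma 2 gives (F1).

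For $v\notin H$ put $x=zv-kv$, so that $xv\neq0$. By (1), an edge $e$ from $v$ has $xe=0$ exactly when $r(e)\in H$. So Lemma 1 gives (F2).

The finite F-set $H$ contains a minimal F-set $M$. Take $b=z_M$ and any $u\in M$. Then $zu=ku=kbu$.

*Case $n>0$.* Let $u$ be any vertex of $W\cap S(z)$. Then $zu=uzu$ is a combination of closed paths of length $n$ at $u$. Let $\gamma=e_1\cdots e_n$ occur with coefficient $k\ne0$, so that $\gamma^*z=ku$. For every path $\mu$ starting at $u$,
$$
\gamma^*\mu z=\gamma^*z\mu=k\mu\ne0,
$$
and therefore $\gamma^*\mu\neq0$. Taking $\mu=e_1\cdots e_{i-1}f$ with $s(f)=s(e_i)$ forces $f=e_i$. So each vertex of $\gamma$ emits exactly one edge. Hence $\gamma$ is the only path of length $n$ from $u$, and it is a power $c^m$ of a cycle $c$ without exits. Thus $zu=kc^m$. In particular, *every vertex of $W\cap S(z)$ lies on a cycle without exits*.

By Lemma 2 such a $u$ exists. Fix one, with its $c$, $m$ and $k$. We show that $c$ is finitary.

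Every vertex of $c^0\cup\partial(c^0)$ has a path to $u$, so it lies in $S(z)$. No vertex of $\partial(c^0)$ lies on a cycle without exits, since that cycle would enter $c^0$ and could not leave it. Hence $\partial(c^0)\cap W=\emptyset$, and by Lemma 2 only finitely many paths end in $\partial(c^0)$.

Now write $z=\sum k_i\alpha_i\beta_i^*$ with $|\alpha_i|=|\beta_i|+n>0$. An edge $e$ entering $c^0$ satisfies $e^*ze=z\,r(e)\ne0$, so it is the first edge of some $\alpha_i$. There are only finitely many such edges, and so $F_E(c^0)$ is finite.

Take $b=z_{c,m}$. Then $zu=kc^m=kbu$, and the claim is proved.

### Independence

The members of $\mathcal B_n$ have pairwise disjoint bases. For $n>0$, this holds because two cycles without exits that share a vertex are rotations of each other.

For $n=0$, by minimality it suffices to show that the intersection of two F-sets $M,N$ is an F-set. It is hereditary, and (F1) holds because $\partial(M\cap N)\subseteq\partial M\cup\partial N$. For (F2), let $v\notin M\cap N$ be regular or emit infinitely many edges into $M\cap N$. The number of its edges ending outside $M$ is zero if $v\in M$, and is finite and nonzero if $v\notin M$. The same holds for $N$, and (F2) follows.

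Now suppose $\sum_{b\in\mathcal B_n}k_bb=0$. Fix $b$ and a vertex $u$ in its base. That base is hereditary, so there is no path from $u$ to any other base. Multiplying by $u$ and using Lemma 3(b) gives $k_b\,bu=0$. By Lemma 3(c), $bu$ is a path, so $k_b=0$. ∎

## Appendix: the index sets of [5]

The proof above is complete. In [5] the index sets are also described topologically, and we record the translation for comparison.

Let $X$ be the space of paths that are infinite or end in a sink or an infinite emitter. Let $C(\alpha)\subseteq X$ consist of those beginning with $\alpha$. For finite $A\subseteq s^{-1}(r(\alpha))$, the set $C(\alpha\setminus A)=C(\alpha)\setminus\bigcup_{e\in A}C(\alpha e)$ is compact and open [14]. For $H$ hereditary and saturated, let $U(H)$ be the set of members of $X$ that meet $H$ or end in $B_H$. This is the set $U_{H,B_H}$ of [5].

As in [5], sorting paths by where they first meet $H$ partitions $U(H)$ into the nonempty compact open sets $C(\alpha)$, for $\alpha\in H\cup F'_E(H)$, and $C(\alpha\setminus F_{r(\alpha)})$, for $r(\alpha)\in B_H$. So $U(H)$ is compact exactly when $H$ is an F-set.

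Let $H,K$ be F-sets. If $H\subseteq K$, then $B_H\subseteq K\cup B_K$ by (F2), so $U(H)\subseteq U(K)$. If instead $v\in H\setminus K$, then (F2) lets us build a path from $v$ that avoids $K$ and is infinite or ends in a sink. This path lies in $U(H)\setminus U(K)$. Thus $H\subseteq K$ if and only if $U(H)\subseteq U(K)$, and the minimal F-sets correspond to the minimal nonempty compact sets $U(H)$.
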